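\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\D}{\mathbf D}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\sO}{\mathscr O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sN}{\mathsf N}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\loc}{\mathrm{ll}}
\newcommand{\mult}{\mathrm{m}}
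\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[$\Lambda$-adic $(\varphi,\Gamma)$-modules for the whole modular tower]
{$\Lambda$-adic $(\varphi,\Gamma)$-modules and integral comparison isomorphisms for the whole modular tower}
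\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cais attached a $(\varphi,\Gamma)$-module of height one to the ordinary part of Hida's
$\Lambda$-adic \'etale cohomology, and compared it integrally with $\Lambda$-adic
Dieudonn\'e, de Rham and \'etale cohomology. We construct such a module, and prove
all three comparisons, for the entire cohomology of the tower $X_1(Np^r)$, with no condition on $U_p$.
The module is pro-free over the Iwasawa algebra and is defined over the cyclotomic tower,
although its finite layers in general are not. Its local-local Dieudonn\'e module is that
of the Igusa tower. The main ingredients are a purity theorem for $\Z/p\Z$-covers of modular
curves and a proof that the singularities of the Katz--Mazur models become rational in the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $X_r=X_1(Np^r)$ and let $H^1_{\et}=\varprojlim_r H^1_{\et}(X_{r,\ov\Q},\Z_p)$, the limit
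being taken along trace maps. Hida \cite{H1} proved that the ordinary part $e^*H^1_{\et}$
is finite free over the Iwasawa algebra $\Lambda$. Mazur and Wiles \cite{MW} described its
local structure at $p$, and Ohta \cite{O1,O2} proved a $\Lambda$-adic Hodge--Tate comparison
for it; see also \cite{Wake}.

Cais constructed a de Rham analogue in \cite{C1}. In \cite{C2} he constructed a
$\Lambda$-adic $(\varphi,\Gamma)$-module of height one, proved that it is free, and
recovered from it the Dieudonn\'e, de Rham and \'etale cohomology of the tower
\cite[Theorems 1.2.9, 1.2.12, 1.2.13]{C2}. These theorems assume $p>2$ and concern the summand
cut out by the idempotent ${e^*}'$, on which $U_p^*$ is invertible and the tame character is nontrivial.
They rest on the fact that this summand of the $p$-divisible group of the Jacobian
has good ordinary reduction over $\Z_p[\mu_{p^r}]$; see also \cite{H2}.

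Beyond the ordinary part, there are comparison theorems with $p$ inverted for classes of
finite slope \cite{AIS} and for locally analytic vectors \cite{Pan}. In characteristic $p$,
the local-local parts of the Jacobians in towers of curves are studied in \cite{BC,C3}.

Our aim is to remove the idempotent from the theorems of \cite{C2}. There are three obstacles.
First, supercuspidal newforms prevent $X_r$ from having semistable reduction over any cyclotomic
extension of $\Q_p$. Second, after ramified base change the Katz--Mazur models have
non-rational singularities, so the de Rham lattices of \cite{C1} are not the ones
furnished by integral $p$-adic Hodge theory. Third, over a non-discrete valuation ring,
projective limits do not commute with passage to the special fiber.
We show that all three obstacles disappear at the top of the tower.

\subsection{Results}\label{results}

Let $p$ be any prime, and let $N$ be prime to $p$ with $Np>4$. Put $K_r=\Q_p(\mu_{p^r})$ and
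$R_r=\Z_p[\mu_{p^r}]$. Let $\sG$ and $\sH$ be the absolute Galois groups of $\Q_p$ and
$K_\infty$, and put $\Gamma=\sG/\sH$. Write $C=\mathbf C_p$, with valuation ring $\cO$ and residue field
$k$, and set
\[
W=W(k),\qquad A=W(\cO^\flat),\qquad \wt{\mathbf A}=W(C^\flat),\qquad \fS=A^{\sH}.
\]
Thus $\fS$ is the completion $\wt\fS_\infty$ of the ring $\fS_\infty$ of \cite{C2}.
We use the usual map $\theta:A\to\cO$ and the elements $\mu=[\underline\varepsilon]-1$ and
$\wt\xi=\varphi(\mu)/\mu$ of $\fS$.

Put $\Delta_s=1+p^s\Z_p$, always with $s\ge1$, and with $s\geq 2$ if $p=2$. Let $\Delta$ be
the largest of these groups, acting by diamond operators, and let $1+T$ be a generator of $\Delta$.
For a $p$-adically complete ring $B$ put $\Lambda_B=B[\![\Delta]\!]=B[\![T]\!]$. A topological
$\Lambda_B$-module is \emph{pro-free} if it is a product of copies of $\Lambda_B$.
The completed tensor product $\hot_BB'$ carries $\prod\Lambda_B$ to $\prod\Lambda_{B'}$.

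We use the model of $X_r$ over $\Q$ on which $i\infty$ is rational.
Let $M(X_r)$ be the first $A_{\inf}$-cohomology of a semistable model of $X_{r,C}$, and let
$\D(X_r)=M(X_r)\otimes_AW$ be its logarithmic crystalline cohomology (\S\ref{Ainf}).
Let $\X_r$ be the Katz--Mazur model over $R_r$, and let
$H^1(\X_r/R_r)=\mathbf H^1(\X_r,\sO\to\omega)$ be the self-dual de Rham lattice of \cite{C1}.
Taking limits along trace maps, we define
\[
\fM_\infty=\Big(\varprojlim_r M(X_r)\Big)^{\sH},\qquad
\D_\infty=\varprojlim_r\D(X_r),\qquad
H^1_{\dR}=\varprojlim_r H^1(\X_r/R_r)\otimes_{R_r}\wh R_\infty .
\]
No idempotent is applied. The module $\fM_\infty$ has a linear action of the adjoint Hecke
algebra $\mathfrak H^*$, a semilinear action of $\Gamma$, and semilinear operators $F=\varphi$
and $V$ with $FV=\wt\xi$.

\begin{theorem}\label{ThmFree}
The module $\fM_\infty$ is pro-free of countably infinite rank over $\Lambda_{\fS}$, and
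the natural map $\fM_\infty\hot_{\fS}A\to\varprojlim_rM(X_r)$ is an isomorphism.
\end{theorem}

It recovers each of the other cohomologies of the tower.

\begin{theorem}\label{ThmComp}
There are canonical $\mathfrak H^*$- and $\sG$-equivariant isomorphisms of pro-free modules
\[
\fM_\infty\hot_{\fS}W\simeq\D_\infty,\qquad
\fM_\infty\hot_{\fS,\theta}\wh R_\infty\simeq H^1_{\dR},\qquad
\fM_\infty\hot_{\fS}\wt{\mathbf A}\simeq H^1_{\et}\hot_{\Z_p}\wt{\mathbf A}.
\]
The first respects $F$ and $V$, and the last carries $F\otimes\varphi$ to $1\otimes\varphi$. In particular,
\[
H^1_{\et}\simeq(\fM_\infty\hot_{\fS}\wt{\mathbf A})^{F\otimes\varphi=1}.
\]
\end{theorem}

Let $\ov\X_r$ be the geometric special fiber of $\X_r$, and let $I_r$ be the Igusa component through
$i\infty$. The module $\D_\infty$ is the sum of an \'etale, a multiplicative and a local-local part.
The last of these is absent from the ordinary theory, and it is carried by the single component $I_r$.

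\begin{theorem}\label{ThmIgusa}
There are canonical isomorphisms
$\D_\infty^{\loc}\simeq\varprojlim_rH^1_{\cris}(I_r/W)^{\loc}$ and
\[
\D_\infty^{\et}\simeq\varprojlim_rH^1_{\et}(\ov\X_r,\Z_p)\otimes W,\qquad
\D_\infty^{\mult}\simeq\Hom\Big(\varinjlim_rH^1_{\et}(\ov\X_r,\Z_p),W\Big).
\]
\end{theorem}

Since the rank is infinite, the coinvariants of $\fM_\infty$ under $\Delta_s$ cannot be the
cohomology of one curve. For $r\geq s$, let $X_r^s$ be the curve of level $\Gamma_1(Np^s)\cap\Gamma_0(p^r)$,
and put $\fM_\infty^s=(\varprojlim_rM(X_r^s))^{\sH}$.

\begin{theorem}\label{ThmControl}
There is a canonical exact sequence
\[
0\to\fM_\infty\otimes_\Lambda\Z_p[\Delta/\Delta_s]\to\fM_\infty^s\to\Delta_s\otimes_{\Z_p}\mu\fS(-1).
\]
The diamond operators act trivially on the last term. Hence the first map is an
isomorphism on each nontrivial eigenspace for $\mu_{p-1}$.
\end{theorem}

The rank one term already occurs in \'etale cohomology; see \eqref{HS}. Applying ${e^*}'$ to
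$\fM_\infty$ gives the module of \cite{C2}, with scalars extended to the completed ring $\fS$
(Remark \ref{recover}). We claim neither a descent to the uncompleted ring nor an analogue
of the autoduality theorems of \cite{C2}.

These results rest on the following two properties of the tower, proved in
Theorems \ref{purity} and \ref{rational}.

\begin{theorem}\label{ThmGeom}
Suppose that $N\ge4$.
\begin{enumerate}
\item An \'etale $\Z/p\Z$-cover of $X_{r,C}$ that is unramified at the generic point of $I_r$
pulls back, for $m\gg r$, to the generic fiber of an \'etale cover of $\X_{m,\cO}$.
\item If $\X_r'$ is a semistable model of $X_{r,C}$, then
$\varinjlim_rH^1(\X_{r,\cO},\sO)=\varinjlim_rH^1(\X'_r,\sO)$.
\end{enumerate}
\end{theorem}

The choice of tower matters. For the tower $\{X^s_r\}_r$, both (1) and the freeness statement
that we deduce from it are false (Remark \ref{false}).

\subsection{Overview of the article}

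Section \ref{prelim} collects background, chiefly from
\v{C}esnavi\v{c}ius--Koshikawa \cite{CK}, Katz--Mazur \cite{KM} and Scholze \cite{S2}.
Section \ref{geometry} treats the geometry of the tower and proves Theorem \ref{ThmGeom}.
Part (2) starts from Lurie's theorem \cite{Lurie} that the integral model of full infinite level
is perfectoid. Part (1) adapts to covers Buzzard's analytic continuation by $U_p$ \cite{Buzzard}.
Its passage from the Borel subgroup to $\SL_2(\Q_p)$ is in the spirit of \cite{Pas}.
In Section \ref{main} we study the \emph{direct} limit of the $M(X_r)$. We show that it is free
modulo $p$, descend it by Tate's method \cite{Tate}, and dualize.

\subsection{Notation}

We assume $N\ge4$ from now on; Remark \ref{smallN} treats the remaining cases.
\'Etale cohomology of curves is geometric, and direct limits are taken along pullback maps.
We write $\fm$ and $\fm^\flat$ for the maximal ideals of $\cO$ and $\cO^\flat$, and $\ord$ for
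their valuations, with $\ord(p)=1$ and $\ord(c)=\ord(c^\sharp)$. A module is \emph{almost zero}
if it is killed by $\fm$, or by $[\fm^\flat]$ in the case of $A$-modules.
The inertia subgroup of $\sH$ is denoted $\sI$.

\section{Curves, valuations and integral models}\label{prelim}

\subsection{The $A_{\inf}$-cohomology of a curve}\label{Ainf}

Let $X$ be a smooth, proper, geometrically connected curve over a finite extension of $\Q_p$.
Let $\X'$ be a semistable model over $\cO$ with smooth components and dualizing sheaf $\omega$.
The groups $H^0(\X',\omega)$ and $H^1(\X',\sO)$ do not depend on $\X'$.
Put $M(X)=H^1(\X',A\Omega)$ as in \cite{CK}, and $H(X)=H^1(X,\Z_p)$.

\begin{proposition}\label{BKF}
\leavevmode
\begin{enumerate}
\item $M(X)$ is the finite free Breuil--Kisin--Fargues module functorially attached to the
de Rham lattice $H(X)$. There are Galois- and $\varphi$-equivariant inclusions
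$H(X)\otimes\mu A\subseteq M(X)\subseteq H(X)\otimes A$. Cup product is a perfect pairing
on $M(X)$ with values in $\mu A(-1)$, under which pullback and trace are adjoint.
\item $M(X)\otimes_{A,\theta}\cO=\mathbf H^1(\X',\sO\to\omega)$, and
$\D(X):=M(X)\otimes_AW$ is the logarithmic crystalline cohomology of the special fiber.
\item Identify $A/\wt\xi$ with $\cO$ by $\theta\varphi^{-1}$. Up to a twist of the last term,
there is an exact sequence, compatible with pullback,
\[
0\to H^1(\X',\sO)\to M(X)/\wt\xi\to H^0(\X',\omega)\to0 .
\]
The preimage in $M(X)$ of the first term is $\varphi M(X)$. The composite
$H^1(\X',\sO)\to H(X)\otimes\cO\to H^1_{\et}(X_C,\sO^+/p)$ differs from the natural map
by a map with almost zero image.
\item $M(X)$ contains $H^1(\ov\X',\Z_p)$. The Dieudonn\'e module $\D(X)$ has \'etale part
$H^1(\ov\X',\Z_p)\otimes W$, multiplicative part dual to this, and local-local part
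$\bigoplus_ZH^1_{\cris}(Z/W)^{\loc}$, where $Z$ runs over the components of $\ov\X'$.
These identifications are functorial.
\end{enumerate}
\end{proposition}

\begin{proof}
The logarithmic de Rham cohomology of $\X'$ is torsion free. So (1) and (2) follow from
\cite[\S7 and Theorem 8.7]{CK} and Fargues' equivalence \cite[Lecture 14]{SW}; the inclusions
reflect that the Hodge weights are $0$ and $1$.

The sequence in (3) is the Hodge--Tate specialization \cite[\S4]{CK}. Frobenius identifies
$A\Omega$ with $L\eta_{\wt\xi}A\Omega$, and the cone of $L\eta_{\wt\xi}A\Omega\to A\Omega$ is
$\omega[-1]$. This gives the description of $\varphi M(X)$. The last assertion of (3) holds because
the \'etale comparison is defined by the maps
$M(X)\to H^1(X_C,\mathbb A_{\inf})\leftarrow H(X)\otimes A$, of which the second is an almost isomorphism.

For (4), let $G$ be the formal group of $\Pic^0_{\X'}$. By the orthogonality theorem
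\cite[IX]{SGA7}, the annihilator of $T_pG$ in $H(X)$ is the potentially unramified lattice
$H^1(\ov\X',\Z_p)$. By (1), $H^1(\ov\X',\Z_p)\otimes A$ lies in $M(X)$, and it is a direct summand
because it is one in $H(X)\otimes A$. The quotient is the Breuil--Kisin--Fargues module of $G$,
whose specialization to $W$ is the Dieudonn\'e module of $G_k$ \cite[\S14.4]{SW}. Finally,
$\Pic^0_{\ov\X'}$ is an extension of $\prod_Z\Pic^0_Z$ by a torus.
\end{proof}

\subsection{Valuations}\label{val}

For a field $\cF$ of transcendence degree one over $C$, let $\Val(\cF)$ be the space of valuation
rings $\sO_v$ of $\cF$ with $\sO_v\cap C=\cO$. For $\cF=C(X)$ this is the space underlying
the adic curve $X_C$. Its points without proper generization, which we call \emph{maximal},
are those of the Berkovich curve. We have $\sO_v[1/p]=\cF$ unless $v$ is a classical point.
For a union of function fields, $\Val$ is the projective limit.

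A class in $H^1(\cF,\F_p)$ is \emph{split} (respectively \emph{unramified}) at $v$ if it dies on the
henselization (respectively the strict henselization) of $\cF$ at $v$.
A differential is \emph{integral} at $v$ if it is a finite sum of terms $f\,dg$ with $f,g\in\sO_v$.
By normality, a holomorphic differential that is integral everywhere lies in $H^0(\X',\omega)$.

Each of these conditions is witnessed by finitely many elements of $\cF$, and so is open for the
constructible topology, in which $\Val(\cF)$ is compact. Suppose that such a condition holds at the
top of a tower, at all points above a constructibly closed set. Then it holds at all points
above that set at some finite level. We refer to this as \emph{compactness}.

All our covers and models are defined over $\ov\Z_p$. Normal models over $\ov\Z_p$ have reduced
special fiber and remain normal over $\cO$, so we pass freely between these two rings.

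\subsection{Katz--Mazur models}\label{KMmodels}

Let $X(m)$ be the connected modular curve of level $\Gamma_1(N)\cap\Gamma(p^m)$, and $\X(m)$ its
Katz--Mazur model over $R_m$. Put
\[
n_a=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}p&0\\0&1\end{pmatrix},
\qquad \sN_j=\{n_a:a\in p^j\Z_p\},\qquad\sN=\sN_0 .
\]
Then $\X_m=\X(m)/\sN$. We use the following facts from \cite[Chapters 5, 10, 12, 13]{KM}.
\begin{enumerate}
\item[(a)] $\X(m)$ and $\X_m$ are regular, with reduced special fibers, and are smooth away from
the supersingular points. There is one point above each supersingular point of level $N$, and all
components of the special fiber pass through it.
\item[(b)] The components $Z_z$ of $\ov\X(m)$ are smooth and are indexed equivariantly by
$z\in\PP^1(\Z/p^m\Z)$, with $i\infty$ on $Z_\infty$. The stabilizer in $\SL_2(\Z/p^m\Z)$
of an ordinary noncuspidal point of $Z_\infty$ is the image of $\sN$.
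\item[(c)] $I_r\to I_s$ is Galois with group $\Delta_s/\Delta_r$ and is totally ramified at the
supersingular points. The map $\X_r\to\X_{s,R_r}$ is \'etale along $I_r^\circ$.
\end{enumerate}
Here a superscript $\circ$ denotes the complement of the supersingular points.
We write $\eta$ for the valuation defined by $I_r$, on any of the curves $X_r$ and $X^s_r$.
A valuation is \emph{supersingular} if it is centered at a supersingular point.

\begin{lemma}\label{tree}
Let $\X$ be $\X(m)$ or $\X_m$, and let $\X'\to\X_\cO$ be a semistable modification. The fiber
$E_\fs$ above a supersingular point $\fs$ is a point or a tree of curves of $p$-rank zero. Consequently
$H^1(\ov\X,\Z_p)=H^1(\ov\X',\Z_p)$.
\end{lemma}

\begin{proof}
Let $\X'$ be defined over a finite extension $K'/K_m$ with residue field $\F_q$. Fix $\ell\ne p$.
For both models, $\Pic^0$ is the identity component of the N\'eron model \cite[Chapter 9]{BLR}.
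So $H^1(\ov\X,\Q_\ell)$ and $H^1(\ov\X',\Q_\ell)$ are the invariants in $H^1(X,\Q_\ell)$ of the
inertia groups of $K_m$ and $K'$. By the Leray spectral sequence, their quotient is
$\bigoplus_\fs H^1(E_\fs,\Q_\ell)$.

Now decompose $H^1(X,\ov\Q_\ell)$ according to automorphic representations and apply local-global
compatibility \cite{Carayol}. A principal series or special representation with a vector of level
$\Gamma(p^m)$ is built from characters of conductor dividing $p^m$. These are unramified over $K_m$,
so it contributes nothing to the quotient. For a supercuspidal representation, a power of Frobenius
is scalar, so the eigenvalues are $\sqrt q$ times roots of unity. Thus no Frobenius eigenvalue on
$H^1(E_\fs,\Q_\ell)$ is a $p$-adic unit. This excludes loops and components of positive $p$-rank.
The last assertion follows from the Leray spectral sequence with $\Z/p^n\Z$-coefficients.
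\end{proof}

By proper base change, $H^1(\ov\X,\F_p)$ is the subgroup of $H^1(X,\F_p)$ of torsors that extend to
\'etale torsors over $\X_\cO$.

\begin{lemma}\label{extend}
Let $\X$ be as above, let $x\in H^1(X,\F_p)$, and let $\Y$ be the normalization of $\X_\cO$ in the
corresponding torsor. The following are equivalent:
\begin{enumerate}
\item $x\in H^1(\ov\X,\F_p)$;
\item $x$ is split at every supersingular valuation;
\item $x$ is split at every maximal supersingular valuation;
\item $\Y$ has $p$ points above every supersingular point.
\end{enumerate}
\end{lemma}

\begin{proof}
An \'etale torsor is trivial over the henselization at a closed point, so (1) implies (2), which
implies (3). Under (3), the torsor is a topological covering over the Berkovich tube of $\fs$.
This tube is contractible by Lemma \ref{tree}, so its preimage has $p$ components. The tubes of closed
points of $\Y$ are connected \cite{Bosch}, whence (4). Under (4), $\F_p$ acts freely on the
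supersingular fibers, so $\Y\to\X_\cO$ is \'etale above the supersingular points. By (a) it is then
\'etale above all generic points of $\ov\X$. Zariski--Nagata purity on the smooth locus,
applied over a finite extension of $R_m$, gives (1).
\end{proof}

\subsection{The Hodge--Tate period map}\label{HT}

Put $\wt\cF=\bigcup_mC(X(m))$. The group generated by $\SL_2(\Q_p)$ and $t$ acts on this field,
and $\sH$ acts semilinearly. The components $Z_\infty$ define a point $\wt\eta$ of $\Val(\wt\cF)$,
namely the Gauss valuation on $q$-expansions. One sees on $q$-expansions that $t$, $\sI$ and
all $n_a$ with $a\in\Q_p$ fix $\wt\eta$, and that $\sI$ and the $n_a$ act trivially on its residue field.

Scholze \cite[\S III.3]{S2} constructs an equivariant spectral map $\pi$ from $\Val(\wt\cF)$ to the
adic projective line; see also \cite{Heuer}. We normalize it so that $n_az=z+a$ and $tz=pz$, and write
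$\BB$ for the disc $|z|\le1$. For $z\in\PP^1(\Q_p)$, the fiber $\pi^{-1}(z)$ consists of
the valuations centered on $Z_z^\circ$ at every level, together with their specializations. In particular:
\begin{itemize}
\item a maximal supersingular valuation does not map to $\PP^1(\Q_p)$;
\item a supersingular valuation in $\pi^{-1}(\infty)$ is a specialization of $\wt\eta$.
\end{itemize}

\begin{lemma}\label{perfectoid}
Let $\mathsf P$ be the upper triangular subgroup of $\SL_2(\Z_p)$, and let
$\wt\cF^{\mathsf P}\subseteq\cF\subseteq\wt\cF$. If $v\in\Val(\cF)$ lies below a point $\wt v$ with
$\pi(\wt v)\ne\infty$, then Frobenius is surjective on $\sO_v/p^{1/2}$.
\end{lemma}

\begin{proof}
The overconvergent anticanonical locus of level $\Gamma_0(p^\infty)$ is perfectoid
\cite[Corollary III.2.19]{S2}. Its preimage in $\Val(\wt\cF)$ is a neighborhood of
$\pi^{-1}(0)=\bigcap_j\pi^{-1}(p^j\BB)$, so it contains $t^j\wt v$ for large $j$. Hence the fixed field of
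$t^{-j}\mathsf Pt^j\supseteq\mathsf P$ has perfectoid completed residue field at $\wt v$.
The field $\cF$ is algebraic over this one, so it has the same property at $v$. The lemma follows.
\end{proof}

\section{The geometry of the tower}\label{geometry}

Choose semistable modifications $\X_r'\to\X_{r,\cO}$ that are isomorphisms away from the
supersingular points and that form a tower. Put
\[
\Omega=\varinjlim_rH^0(\X'_r,\omega),\qquad L=\varinjlim_rH^1(\X'_r,\sO),
\]
and define $\Omega^s$ like $\Omega$, using semistable models of the $X_r^s$.

\subsection{Differentials}

Part (3) below is a form of the well-known density of weight two forms among $p$-adic cusp forms;
compare \cite{H1,Howe}.

\begin{proposition}\label{diff}
\leavevmode
\begin{enumerate}
\item A holomorphic differential on $X_{r,C}$ lies in $\Omega$ if and only if it is integral at $\eta$.
In particular $\Omega=\varinjlim_rH^0(\X_{r,\cO},\omega)$, and $\Omega$ is a free $\cO$-module.
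\item The kernel of $\Omega^s/p\to\Omega/p$ is almost zero.
\item $T$ is surjective on $\Omega/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a totally ramified $\Z_p$-extension of a local field of characteristic $p$, the ratio of the exponent
of the different to the ramification index tends to infinity, by the Hasse--Arf theorem. So (c) gives:
\begin{equation}\label{poles}
\text{every element of $H^0(I_r^\circ,\Omega^1)$ becomes holomorphic on $I_m$ for $m\gg r$.}
\end{equation}

The condition in (1) is clearly necessary. Conversely, let $\alpha$ be holomorphic and integral at $\eta$.
By compactness, it suffices to show that $\alpha$ is integral at each valuation $v$ of
$\cF=\bigcup_mC(X_m)$. Choose $\wt v$ above $v$. There are four cases.

If $v$ is classical, with local parameter $z$ on $X_r$, write $\alpha=f\,dz=p^nf\,d(z/p^n)$ with $n$ large.
If $v$ is not classical and $\pi(\wt v)\neq\infty$, then Lemma \ref{perfectoid} shows that the module of
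integral differentials at $v$ is $p^{1/2}$-divisible, so it contains every differential.
If $v$ is centered on $I_r^\circ$, we use that $\alpha$ is regular along $I_r^\circ$, by normality.

In the remaining case, $\sO_v\cap C(X_m)$ is the preimage in $\sO_\eta$ of the local ring of $I_m$ at a
supersingular point. Lift a uniformizer of that ring to $z\in\sO_v$, and write $\alpha=f\,dz$ with
$f\in\sO_\eta$. For large $m$ the reduction of $f\,dz$ is holomorphic by \eqref{poles}, so $f\in\sO_v$.

Integrality at $\eta$ means integrality of the $q$-expansion. Thus
$\Omega=\bigcup_rS_2(\Gamma_1(Np^r);\Z_p)\otimes\cO$. Each term of this union is a direct summand
of the next, so $\Omega$ is free. This proves (1).

For the tower $X^s_r$ the first three cases are unchanged, and in the fourth we still have
$\fm f\subseteq\sO_v$. So if $\alpha\in\Omega^s\cap p\Omega$, then $\fm\alpha/p\subseteq\Omega^s$. This is (2).

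As $\Omega/p$ is obtained from an $\F_p[T]$-module by extension of scalars, we may check (3) on
$\Omega\otimes k$. By (1), restriction embeds this space in $\varinjlim_rH^0(I_r^\circ,\Omega^1)$.
The embedding is onto by \eqref{poles}: a holomorphic differential on $I_m$ extends by zero to a section of
$\omega$ on $\ov\X'_m$, which lifts to $\X_m'$. The affine curves $I_r^\circ$ form a pro-\'etale
$\Delta$-torsor, so $H^1(\Delta,\Omega\otimes k)=0$. This is (3).
\end{proof}

\subsection{Special fibers}

Write $(\cdot)^{\mathrm{nil}}$ for the summand on which Frobenius is nilpotent.

\begin{proposition}\label{special}
For every $n$, restriction to $I_r$ induces isomorphisms
\[
\varinjlim_r\D(X_r)^{\loc}/p^n\simeq\varinjlim_rH^1_{\cris}(I_r/W)^{\loc}/p^n,\qquad
(L\otimes k)^{\mathrm{nil}}\simeq\varinjlim_rH^1(I_r,\sO)^{\mathrm{nil}}.
\]
Moreover, $\sI$ acts trivially on $\varinjlim_r\D(X_r)/p^n$.
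\end{proposition}

\begin{proof}
At level $r$, the source of each map is a direct sum over the components $Z$ of $\ov\X_r'$.
We must show that the summand of a component $Z\ne I_r$ dies at a higher level. It is killed by
$F^j$ for some $j$. By Lemma \ref{perfectoid}, every valuation at the top of the tower above the
generic point of $Z$ has perfect residue field. By compactness, there is an $m$ such that a fixed
separating element of $k(Z)$ is a $p^j$-th power in $k(Z')$ for every component $Z'$ of $\ov\X'_m$ dominating $Z$.
Each map $Z'\to Z$ then factors through the $j$-fold relative Frobenius, so it kills the summand.

The group $\sI$ acts trivially on $\ov\X_r$, and hence on the cohomology of $\ov\X_r$ and $I_r$.
The last assertion follows from the first, Lemma \ref{tree} and Proposition \ref{BKF}(4).
\end{proof}

\subsection{The supersingular singularities}

\begin{theorem}\label{rational}
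The map $\varinjlim_rH^1(\X_{r,\cO},\sO)\to L$ is an isomorphism.
\end{theorem}

\begin{proof}
Write $f_r:\X_r'\to\X_{r,\cO}$. The map is injective, with cokernel
$\cR=\varinjlim_rH^0(R^1f_{r*}\sO)$. It is surjective after tensoring with $k$. For the part on which
Frobenius is bijective, this is Lemma \ref{tree}. For the nilpotent part, it follows from Proposition
\ref{special} and the surjectivity of $H^1(\ov\X_r,\sO)\to H^1(I_r,\sO)$. So $\cR=\fm\cR$, and it
suffices to prove that $\cR$ is almost zero.

Let $\wt\cR$ be the analogue of $\cR$ for the tower $\X(m)$. It is $p$-power torsion.
Let $S$ be the direct limit of the coordinate rings of the complements of the cusps in $\X(m)_\cO$.
By \cite{Lurie}, the $p$-adic completion of $S$ is perfectoid; let $U$ be its affinoid perfectoid generic
fiber. Sections of $\sO^+/p$ on $U$ are the direct limit of the sections of $\sO/p$ on all models of finite level.
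Hence $\wt\cR[p]$ is the cokernel of $S/p\to H^0(U,\sO^+/p)$, which is almost zero by
\cite[Theorem 6.3]{S1}. Thus $\wt\cR$ is almost zero. It is therefore enough to prove that
$\fm\rho=0$ when $\rho\in\cR$ is supported at one supersingular point $\fs$ and dies on some $X(a)$.

Let $B(b)$ be the complete local ring of $\X(b)$ at $\fs$, with residue field $k$, and let $\fn$ be
the maximal ideal of $B(0)$. Fix $\nu$ with $\fn^\nu\rho=0$. For large $b\geq a$, the class $\rho$ comes
from $X_b$ and dies on its cover $X(b)/\sN_a$. By the projection formula for the normalization of
$\X'_b$ in this cover, $\rho$ is killed by the image of
\[
\tr:B(b)^{\sN_a}\to B(b)^{\sN}.
\]

We exhibit an element of this image. Let $G$ be the universal formal group over $B(0)$, and let
$x_b,y_b\in B(b)$ be the coordinates of the Drinfeld basis. We order them so that $\sN$ fixes $y_b$ and
the conjugates of $x_b$ are the $x_b+_G[j](y_b)$. By \cite{Lubin},
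\[
\psi(X)=\prod_{j\in p^a\Z/p^b\Z}\big(X+_G[j](y_b)\big)
\]
is a homomorphism of formal groups $G\to G'$. The element $w=\psi(x_b)$ is fixed by $\sN_a$, and its
conjugates under $\sN$ are the $w+_{G'}\psi([i](y_b))$ for $i\in\Z/p^a\Z$. If $g$ is its minimal polynomial,
$g'(w)$ is therefore a unit multiple of
\[
d=\prod_{j\in\Z/p^b\Z,\ p^a\nmid j}[j](y_b)\in B(b)^{\sN}.
\]
Euler's formula gives $d=\tr\big(d\,w^{p^a-1}/g'(w)\big)$, so $d\rho=0$.

Modulo $\fn$ the group $G$ has height two, so $[j](X)$ is a unit multiple of $X^{p^{2\ord(j)}}$.
Hence, modulo $\fn$ and up to units, $d$ is $y_b^e$ with $e\le p^{b+2a}$, while $y_m=[p^{b-m}](y_b)$ is
$y_b^{p^{2b-2m}}$. Given $m$, take $b\ge2m+2a$. Then $y_m\in(d,\fn)B(b)^{\sN}$, and so $y_m^\nu\rho=0$.
But $y_m$ is an equation of $Z_\infty$, so it divides $\zeta_{p^m}-1$. As $\nu$ is independent of $m$, we
conclude that $\fm\rho=0$.
\end{proof}

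\begin{corollary}\label{lattices}
Inside $\varinjlim_rH^1_{\dR}(X_{r,C})$, we have
$\varinjlim_rH^1(\X_r/R_r)\otimes\cO=\varinjlim_rM(X_r)\otimes_{\theta}\cO$.
\end{corollary}

\begin{proof}
The group $\mathbf H^1(\X_{r,\cO},\sO\to f_{r*}\omega)$ maps to both lattices of level $r$.
It is an extension of $H^1(\X_{r,\cO},\sO)$ by $H^0(\X_r',\omega)$, since $H^1(f_{r*}\omega)$ embeds in the
torsion-free module $H^1(\X_r',\omega)$. By Proposition \ref{diff}(1) and Theorem \ref{rational},
both maps become isomorphisms in the limit.
\end{proof}

\subsection{Purity}

Put $\wt H=\varinjlim_mH^1(X(m),\F_p)$ and $\wt H_{\ur}=\varinjlim_mH^1(\ov\X(m),\F_p)$.
For $x\in\wt H$, let $\Supp(x)$ be the set of supersingular points of $\Val(\wt\cF)$ at which $x$ is
not split. We have $\Supp(gx)=g\Supp(x)$. By Lemma \ref{extend} and compactness, $\wt H_{\ur}$ is the
set of classes with empty support. In particular it is stable under $\SL_2(\Q_p)$ and $t$.

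\begin{lemma}\label{split}
Every class in $\wt H$ that is split at $\wt\eta$ lies in $\wt H_{\ur}$.
\end{lemma}

\begin{proof}
Let $\wt H^0$ be the group of classes split at $\wt\eta$, and put $\wt H^0_{\ur}=\wt H^0\cap\wt H_{\ur}$.
Suppose that $\wt H^0\ne\wt H^0_{\ur}$.

\emph{Step 1: $H^1(\sN,\wt H^0_{\ur})=0$.}
An \'etale torsor over the smooth connected curve $Z_\infty$ is trivial if it is generically trivial. So
\[
\wt H^0_{\ur}=\varinjlim_mH^1_c(\ov\X(m)\setminus Z_\infty,\F_p)
=\varinjlim_m\bigoplus_{z\ne\infty}H^1_c(Z_z^\circ,\F_p).
\]
For each $j\geq0$, grouping the indices $z$ expresses this module as a direct sum over the cosets of
$p^j\Z_p$ in $\Q_p$. The group $\sN$ permutes the summands by translation. The $\sN_j$-invariants
are therefore an induced $\sN/\sN_j$-module, and the claim follows.

\emph{Step 2: an invariant class.}
A class split at $\wt\eta$ is split at its specializations. So the support of $x\in\wt H^0$ misses
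$\pi^{-1}(\infty)$ and, being compact, lies above $p^{-a}\BB$ for some $a$. Then $t^ax$ is supported
above $\BB$. Take $x\notin\wt H_{\ur}$. As $\sN$ is pro-$p$, the $\sN$-span of $t^ax$ in
$\wt H^0/\wt H^0_{\ur}$ contains a nonzero invariant. By Step 1, this lifts to an $\sN$-invariant class
$\wt y\in\wt H^0$, whose support is nonempty and lies above $\BB$.

On $\sN$-invariants we have $U_p=\sum_{j=0}^{p-1}n_jt$. The classes $n_jt\wt y$ are supported above
the disjoint discs $j+p\BB$. So the support of $U_p\wt y$ is again nonempty and lies above $\BB$. By induction,
\begin{equation}\label{never}
U_p^n\wt y\notin\wt H_{\ur}\quad\text{for all }n\ge0.
\end{equation}

\emph{Step 3: analytic continuation.}
Let $Y_r$ be the complement of the cusps in $X_r$. As $H^2(\sN,\F_p)=0$, the class $\wt y$ comes from
$\varinjlim_rH^1(Y_r,\F_p)$. The decomposition group of $\wt\eta$ in $\sN$ is all of $\sN$. So after subtracting
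a character of $\sN$, we find a preimage $y\in H^1(Y_r,\F_p)$, for some $r$, that is split at $\eta$.
Let $\Sigma\subseteq\Val(\wt\cF)$ be the preimage of the set of supersingular valuations of $X_r$
at which $y$ is not split. As before, $\pi(\Sigma)\subseteq p^{-a}\BB$ for some $a$.

The group $H^1(Y_r,\F_p)$ is finite, so some class $y'$ equals $U_p^ny$ for infinitely many $n$.
Suppose that $y'$ is not split at a supersingular valuation $v$ of $X_r$, and choose $\wt v$ above $v$.
The operator $U_p^n$ is a pullback followed by a corestriction. Its correspondence carries $v$ to
the images of the points $t^{-n}n_j\wt v$ with $j\in\Z_p$. By the double coset formula, one of these
points lies in $\Sigma$. Hence $\pi(\wt v)\in\Z_p+p^{n-a}\BB$ for infinitely many $n$, so
$\pi(\wt v)\in\Z_p$ and $v$ is not maximal.

Thus $y'$ is split at all maximal supersingular valuations. Its pullback to level $\Gamma(p^m)$ has the same
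property, and for large $m$ it lies in $H^1(X(m),\F_p)$ and represents some $U_p^n\wt y$.
Lemma \ref{extend} now contradicts \eqref{never}.
\end{proof}

\begin{lemma}\label{unram}
Every class $x\in\wt H$ that is unramified at $\wt\eta$ lies in $\wt H_{\ur}$.
\end{lemma}

\begin{proof}
Let $g$ be an element of $\sI$, or $n_a$ with $a\in\Q_p$. Since $g$ acts trivially on the residue
field of $\wt\eta$, the class $gx-x$ is split at $\wt\eta$. By Lemma \ref{split}, $g$ fixes the image of
$x$ in $\wt H/\wt H_{\ur}$. This image is also fixed by an open subgroup of $\SL_2(\Q_p)$, which together
with the $n_a$ generates $\SL_2(\Q_p)$. Therefore
\begin{equation}\label{invariant}
gx-x\in\wt H_{\ur}\quad\text{for all }g\in\sI\text{ and all }g\in\SL_2(\Z_p).
\end{equation}
In particular, $x$ is unramified along $Z_z$ for every $z\in\PP^1(\Z_p)$.

The models over $\cO$ are not regular, so we must descend $x$ before applying purity.
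Fix a supersingular point $\fs$, and let $B_m$ be the strict henselization of $\X(m)$ at $\fs$. Put
\[
S=\Spec\big(\varinjlim_mB_m[1/p]\big),\qquad \ov S=S\otimes_{K_\infty^{\ur}}\ov\Q_p .
\]
The scheme $\ov S$ is connected, because $B_m\otimes_{R_m^{\ur}}\ov\Z_p$ is local and normal.
The group $\sI$ has cohomological dimension at most one. So there is an exact sequence
\[
0\to H^1(\sI,\F_p)\to H^1(S,\F_p)\to H^1(\ov S,\F_p)^{\sI}\to0 .
\]
Classes in $\wt H_{\ur}$ vanish on $\ov S$. By \eqref{invariant}, $x|_{\ov S}$ thus lifts to
$x'\in H^1(S,\F_p)$, and $\kappa(g):=gx'-x'$ lies in $H^1(\sI,\F_p)$ for $g\in\SL_2(\Z_p)$.

For $z\in\PP^1(\Z_p)$, let $E_z$ be the union over $m$ of the fraction fields of the strict henselizations
of $B_m$ at the generic point of $Z_z$. The models are smooth at these points. So $E_z\ov\Q_p$ is the
corresponding strict henselization over $\ov\Q_p$, and it is Galois over $E_z$ with group $\sI$.
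The class $x'$ dies on $E_z\ov\Q_p$, so $x'|_{E_z}$ is a character $\chi_z$ of $\sI$. Transport of structure gives
\[
\chi_z=\chi_{gz}+\kappa(g)\qquad\text{for all }z\text{ and }g.
\]
A unipotent $g$ fixes some $z$, so $\kappa(g)=0$ for such $g$. Unipotent elements generate $\SL_2(\Z_p)$,
so $\chi_z$ is independent of $z$. Subtracting this character from $x'$, we may assume that every $\chi_z$ is zero.

As $\PP^1(\Z_p)$ is compact, $x'$ now comes from a torsor over some $B_m[1/p]$ that is unramified at all
height one primes of $B_m$. The ring $B_m$ is regular and strictly henselian, so this torsor is trivial
by Zariski--Nagata purity. Hence $x|_{\ov S}=0$, and $x$ is split at every valuation centered at $\fs$.
Since $\fs$ was arbitrary, $\Supp(x)$ is empty.
\end{proof}

\begin{theorem}\label{purity}
If $x\in H^1(X_r,\F_p)$ is unramified at $\eta$, then its pullback lies in $H^1(\ov\X_m,\F_p)$ for $m\gg r$.
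\end{theorem}

\begin{proof}
By Lemma \ref{unram}, for large $m$ the pullback of $x$ extends to an \'etale torsor $\Y$ over
$\X(m)_\cO$. The group $\sN$ acts on $\Y$, and $\Y/\sN$ is the normalization of $\X_{m,\cO}$ in $x$.
Since $\sN$ acts trivially on the connected curve $Z_\infty$, it acts on $\Y|_{Z_\infty}$ through a character
$\sN\to\F_p$. This character is trivial, because near the generic point of $Z_\infty$ the torsor $\Y$ is
pulled back from an \'etale torsor on an open subset of $\X_{m,\cO}$. Every supersingular point lies on $Z_\infty$,
so $\Y/\sN$ has $p$ points above each of them. Now apply Lemma \ref{extend}.
\end{proof}

\section{$\Lambda$-adic Dieudonn\'e and $(\varphi,\Gamma)$-modules}\label{main}

Put
\[
H_n=\varinjlim_rH^1(X_r,\Z/p^n\Z),\qquad M_n=\varinjlim_rM(X_r)/p^n,\qquad\wh M=\varprojlim_nM_n,
\]
and define $H_n^s$ and $M_n^s$ in the same way from the $X_r^s$. We omit the index $n$ when $n=1$.
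By Proposition \ref{BKF},
\begin{equation}\label{basic}
H_n\otimes\mu A\subseteq M_n\subseteq H_n\otimes A,\qquad
M/\varphi M\simeq\Omega/p,\qquad\varphi M/\wt\xi M\simeq L/p,
\end{equation}
and $M$ contains $H_{\ur}:=\varinjlim_rH^1(\ov\X_r,\F_p)$.

The transition maps defining $H_n$ and $M_n$ are injective. Indeed, a class in $H^1(X_r,\F_p)$ that
dies in the tower is a character of $\Gal(\wt\cF/C(X_r))$ that kills the inertia groups above the cusps
$i\infty$ and $0$. These are its upper and lower unipotent subgroups, which generate it.

\subsection{Freeness}

\begin{lemma}\label{gap}
For each $x\in H\setminus H_{\ur}$ there is an $\epsilon(x)>0$ such that every $c\in\cO^\flat$ with
$cx\in M$ satisfies $\ord(c)\ge\epsilon(x)$.
\end{lemma}

\begin{proof}
Let $E$ be the maximal unramified extension of the completion of $C(X_r)$ at $\eta$. By \S\ref{KMmodels}(c),
it does not depend on $r$. By Theorem \ref{purity}, $x$ cuts out a cyclic extension $E'/E$ of degree $p$.
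Let $\sigma$ be the generator with $x(\sigma)=1$; it acts trivially on the residue field. The normalization of
a model in a finite cover is finite, so $\sO_{E'}$ is finite over $\sO_E$. Hence there is an
$\epsilon\in(0,1]$ with $\ord(\sigma b'-b')\ge\epsilon$ for all $b'\in\sO_{E'}$.

Suppose that $cx\in M$, and let $\lambda\in\cO$ satisfy $\ord(\lambda)>\ord(c)$. Apply Proposition \ref{BKF}(3)
to $c^px=\varphi(cx)$. It shows that, for some $r$, the class $\lambda x\in H^1_{\et}(X_{r,C},\sO^+/p)$
comes from $H^1(\X'_r,\sO)$. This class therefore vanishes Zariski locally on $\X'_r$, and hence over $E$. So there is
a $b\in\sO_{\ov E}$ with
\[
gb-b\equiv\lambda x(g)\pmod p\qquad\text{for all }g\in\Gal(\ov E/E).
\]
The element $b^{p^2}$ is invariant modulo $p^3$ under $\Gal(\ov E/E')$. By Ax's approximation theorem
\cite[Proposition 1]{Ax}, there is a $b'\in E'$ with $\ord(b'-b^{p^2})\ge3-p/(p-1)^2\ge1$. Then
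$\sigma b'-b'\equiv\lambda^{p^2}\pmod p$, so $\ord(\lambda)\ge\epsilon/p^2$. We may take
$\epsilon(x)=\epsilon/p^2$.
\end{proof}

\begin{proposition}\label{free}
For every finite subgroup $H'\subseteq H$, the $\cO^\flat$-module $M\cap(H'\otimes C^\flat)$ is finitely
generated. Consequently $M$ is free.
\end{proposition}

\begin{proof}
We have $H_{\ur}\otimes\cO^\flat\subseteq M\subseteq H\otimes\cO^\flat$. So we may replace $H'$ by a complement
of $H'\cap H_{\ur}$, and assume that $H'\cap H_{\ur}=0$ and $H'\neq0$. Let $h_1,\dots,h_d$ be a basis of $H'$, and let
$\epsilon$ be the minimum of $\epsilon(x)$ over the nonzero $x\in H'$.

Write a nonzero element of $M\cap(H'\otimes C^\flat)$ as $cy$, where $y=\sum a_ih_i$ and $\min_i\ord(a_i)=0$.
We claim that $\ord(c)\ge p^{1-d}\epsilon$. Let $J$ be the $\F_p$-span of the $a_i$. Choose a hyperplane
$J_0\subset J$ containing $J\cap\fm^\flat$, and an element $u\in J\setminus J_0$. The polynomial
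\[
P(X)=\prod_{w\in J_0}\frac{X-w}{u-w}=\sum_{j<d}b_jX^{p^j}
\]
is additive and maps $J$ onto $\F_p$. Its coefficients lie in $\cO^\flat$, as each $u-w$ is a unit. So
$x=\sum_iP(a_i)h_i=\sum_jb_j\varphi^j(y)$ is a nonzero element of $H'$, and
\[
c^{p^{d-1}}x=\sum_{j<d}b_jc^{p^{d-1}-p^j}\varphi^j(cy)\in M .
\]
Lemma \ref{gap} gives the claim.

Thus our module is $M\cap\Pi$, where $\Pi=H'\otimes c_0\cO^\flat$ for some $c_0\in\fm^\flat$.
For large $j$, the element $\mu$ divides $c_0^{p^j}$, so $\varphi^{-j}M\cap\Pi=\Pi$ is finitely generated.
We now use descending induction on $j$. The module $\varphi^{-j+1}M\cap\Pi$ is the kernel of
\[
\varphi^{-j}M\cap\Pi\to\varphi^{-j}M/\varphi^{-j+1}M .
\]
By \eqref{basic} and Proposition \ref{diff}(1), the target is free over $\cO^\flat/\varphi^{-j}(\wt\xi)$.
As $\cO^\flat$ is coherent, the image is finitely presented, so the kernel is finitely generated.
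The case $j=0$ is the first assertion.

The modules $M^{(r)}:=M\cap(H^1(X_r,\F_p)\otimes C^\flat)$ are therefore finite free. Each is saturated in the next,
hence a direct summand of it. So their union $M$ is free.
\end{proof}

\subsection{Descent to the cyclotomic tower}

We use Tate's almost \'etale descent \cite[\S3.2]{Tate} for the perfect field $(C^\flat)^{\sH}$:
if $P$ is a finite free $\cO^\flat$-module with a continuous semilinear action of $\sH$, then
$H^1_{\mathrm{cont}}(\sH,P)$ is killed by $(\fm^\flat)^{\sH}$. A continuous cocycle with values in $\fm^\flat P$
has compact image, so it takes values in $c^2P$ for some nonzero $c\in(\fm^\flat)^{\sH}$. Therefore
\begin{equation}\label{Tate}
H^1_{\mathrm{cont}}(\sH,\fm^\flat P)=0 .
\end{equation}

\begin{proposition}\label{descent}
$\wh M$ is the $p$-adic completion of a free $A$-module with a countable basis fixed by $\sH$.
\end{proposition}

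\begin{proof}
Put $D_n=M_n\otimes_AW$. By Proposition \ref{special}, this is a discrete semilinear module for
$\sH/\sI=\Gal(k/\F_p)$. By Galois descent, the maps $D_{n+1}^{\sH}\to D_n^{\sH}$ are onto, and
each subspace $M^{(r)}\otimes k$ of $D_1$ is spanned by invariants. By \eqref{Tate}, these lift to invariants
of $M^{(r)}$. Extending bases one step at a time, we obtain an invariant basis of $M$.

It remains to show that every $e\in M_n^{\sH}$ lifts to $M_{n+1}^{\sH}$. Choose a lift $e'\in M_{n+1}$ whose image
in $D_{n+1}$ is invariant. Identify $p^nM_{n+1}$ with $M$. Then $g\mapsto ge'-e'$ is a continuous cocycle with values in
$M^{(r)}\cap\fm^\flat M=\fm^\flat M^{(r)}$ for some $r$. By \eqref{Tate}, we can correct $e'$ to an invariant lift.
Finally, $M_n$ is flat over $A/p^n$, so any lift of a basis of $M$ is a basis of $M_n$.
\end{proof}

\subsection{The comparison isomorphisms}

A parabolic element of $\Gamma_1(Np^s)\cap\Gamma_0(p^r)$ has trace $2$, so its upper left entry $a$ satisfies
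$(a-1)^2\equiv0\pmod{p^r}$. Hence $X^{s'}_r\to X_r^s$ is \'etale for $r\ge2s'$, and $\varprojlim X_r$ is a
pro-\'etale $\Delta_s$-torsor over $\varprojlim_rX_r^s$. Also $\varinjlim_rH^2(X_r^s,\Z/p^n\Z)=0$, as the
transition maps have degree $p$. The Hochschild--Serre spectral sequence gives
\begin{equation}\label{HS}
0\to\Hom(\Delta_s,\Z/p^n\Z)\to H_n^s\to H_n^{\Delta_s}\to0,\qquad H^1(\Delta_s,H_n)=0 .
\end{equation}

\begin{lemma}\label{divisible}
$T$ is surjective on $M$.
\end{lemma}

\begin{proof}
Cover $\X(0)_{\cO/p}$ by two affine opens whose intersection consists of ordinary noncuspidal points. Let $B$
be the direct limit of the coordinate rings of the preimages of this intersection in the $\X_{r,\cO/p}$.
By Theorem \ref{rational}, $L/p$ is a quotient of $B$.

The group $\Delta$ acts through diagonal matrices. If such a matrix $\delta$ fixes a closed point of $\Spec B$, then
$\delta n$ is unipotent for some $n\in\sN$, by \S\ref{KMmodels}(b). Hence $\delta=1$.
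So each $B^{\Delta_s}$ is a Galois extension of $B^\Delta$, and $H^1(\Delta,B)=0$. Thus $T$ is surjective on $L/p$.

Together with Proposition \ref{diff}(3) and \eqref{basic}, this gives $M=TM+\wt\xi M$.
Now $\wt\xi=\mu^{p-1}$ in $\cO^\flat$, and $TH=H$ by \eqref{HS}. So
$\wt\xi M\subseteq H\otimes\mu\cO^\flat=T(H\otimes\mu\cO^\flat)\subseteq TM$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmFree}, \ref{ThmComp} and \ref{ThmIgusa}]
Put $P=\wh M^{\sH}$. By Proposition \ref{descent}, $P$ is the $p$-adic completion of a free $\fS$-module,
and $P\hot_\fS A=\wh M$. The operator $T$ is locally nilpotent on $P/p$. It is surjective on $P/p$ by
Lemma \ref{divisible} and faithful flatness, and hence surjective on $P$.

So $P^{T=0}/p=(P/p)^{T=0}$ is a direct summand of $P/p$, and it is free by Kaplansky's theorem.
Its rank is $\dim H^\Delta$. This is infinite, because the genus of $X_r^s$ is unbounded and the kernel of
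$H^1(X^s_r,\F_p)\to H$ has dimension at most one. Lift a basis to elements $e_{i0}\in P^{T=0}$, and choose
$e_{ij}\in P$ with $Te_{ij}=e_{i,j-1}$. The $e_{ij}$ with $j<n$ form a basis of $(P/p)^{T^n=0}$.
So the $e_{ij}$ form an $\sH$-invariant topological basis of $\wh M$.

Trivialize $\mu A(-1)$ by an $\sH$-invariant generator. For any $p$-adically complete $A$-algebra $B$,
Proposition \ref{BKF}(1) gives
\begin{equation}\label{dual}
\varprojlim_r\big(M(X_r)\otimes_AB\big)=\Hom_A(\wh M,B)=\prod_{i,j}Be_{ij}^*=\prod_i\Lambda_Be_{i0}^*,
\end{equation}
since the transpose of $T$ sends $e_{ij}^*$ to $e^*_{i,j+1}$. Taking $B=A$ and passing to $\sH$-invariants,
we find that $\fM_\infty=\prod_i\Lambda_\fS e_{i0}^*$. It follows that the canonical map
\[
\fM_\infty\hot_\fS B\to\varprojlim_r\big(M(X_r)\otimes_AB\big)
\]
is an isomorphism for every $B$. By construction it respects the Hecke action, as well as Galois and Frobenius when these act on $B$.

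The case $B=A$ is Theorem \ref{ThmFree}, and $B=W$ gives the first isomorphism of Theorem \ref{ThmComp}.
The case $B=\wt{\mathbf A}$ gives the third, as $\mu$ is a unit in $\wt{\mathbf A}$, and the formula for $H^1_{\et}$
follows from $\wt{\mathbf A}^{\varphi=1}=\Z_p$. For $B=\cO$, Corollary \ref{lattices} and the self-duality of
$H^1(\X_r/R_r)$ identify \eqref{dual} with $\varprojlim_rH^1(\X_r/R_r)\otimes\cO$. Since
$\cO^{\sH}=\wh R_\infty$, taking $\sH$-invariants gives the second isomorphism.

Theorem \ref{ThmIgusa} follows by duality from Proposition \ref{special} for the local-local part,
and from Proposition \ref{BKF}(4) and Lemma \ref{tree} for the other two.
\end{proof}

\begin{remark}\label{recover}
Let $p>2$, and let $\fM_r(\mathcal G_r)$ be the $\fS_r$-module of \cite{C2}. By
\cite[Theorems 2.3.3 and 2.3.5]{C2}, $\fM_r(\mathcal G_r)\otimes_{\fS_r,\varphi}A$ is a Galois-stable
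Breuil--Kisin--Fargues module with \'etale realization ${e^*}'H(X_r)$, and its specialization along $\theta$ is defined
over $R_r$. Since $H^1(K_r,C(j))=0$ for $j>0$, its $B_{\dR}^+$-lattice is spanned by Galois invariants.
So it equals ${e^*}'M(X_r)$. Hence ${e^*}'\fM_\infty$ is the scalar extension of the module of
\cite[Theorem 1.2.9]{C2} along $\varphi:\Lambda_{\fS_\infty}\to\Lambda_\fS$.
\end{remark}

\subsection{Control}

\begin{proof}[Proof of Theorem \ref{ThmControl}]
Let $P_n$ be the preimage of $M_n$ in $H_n^s\otimes A$. We claim that $P_n/M^s_n$ is almost zero.
This quotient is the kernel of $(H_n^s\otimes A)/M_n^s\to(H_n\otimes A)/M_n$, so by d\'evissage we may take $n=1$.

Let $y\in\fm^\flat P_1$. Since $M^s\supseteq H^s\otimes\mu\cO^\flat$, we have $\varphi^j(y)\in M^s$ for some $j$.
If $j>0$, the class of $\varphi^j(y)$ in $M^s/\varphi M^s=\Omega^s/p$ dies in $M/\varphi M=\Omega/p$.
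By Proposition \ref{diff}(2), it follows that $\varphi^{j-1}(cy)\in M^s$ for all $c\in\fm^\flat$.
After $j$ steps we obtain $\fm^\flat y\subseteq M^s$, which proves the claim.

As $\Hom(\fm^\flat,\cO^\flat)=\cO^\flat$, the functor $\Hom_A(\cdot,A/p^n)$ inverts almost isomorphisms.
By \eqref{HS}, $P_n$ is an extension of $M_n^{\Delta_s}$ by $\Hom(\Delta_s,\Z/p^n\Z)\otimes A$.
Dualizing and passing to the limit over $n$ gives an exact sequence
\[
0\to\Hom_A(\wh M^{\Delta_s},\mu A(-1))\to\varprojlim_rM(X^s_r)\to\Delta_s\otimes\mu A(-1).
\]
If $\delta$ generates $\Delta_s$, then $\delta-1$ is surjective on $\wh M^{\sH}$, and it admits an $\fS$-linear section.
So the $\sH$-invariants of the first term are $\fM_\infty/(\delta-1)\fM_\infty$. Taking $\sH$-invariants proves the theorem.
\end{proof}

\begin{remark}\label{false}
Let $x\in H^s$ be the class of the cover $X_r^{s+1}\to X_r^s$ for $r\ge2s+2$. It is unramified at $\eta$.
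It is not \'etale over any model of any $X_r^s$, because $I_{s+1}\to I_s$ is ramified. Thus Theorem \ref{purity}
fails for the tower $X_r^s$. Moreover $x\notin M^s$ by Proposition \ref{BKF}(4), while $\fm^\flat x\subseteq M^s$ by
the proof above. So $M^s\cap C^\flat x$ is not finitely generated, and $M^s$ is not free.
\end{remark}

\begin{remark}\label{smallN}
Suppose that $N\le3$ and $Np>4$. Put $N'=4,4,9$ for $N=1,2,3$. The curves $X_r$ and $X_r^s$ of tame level $N'$
cover those of tame level $N$ with degree $12$, $4$, $9$ respectively, which is prime to $p$. Only the
Igusa component $I_r$ of level $N'$ lies above that of level $N$. Pullback and trace therefore exhibit the modules
and maps of Theorems \ref{ThmFree}--\ref{ThmControl} at level $N$ as direct summands of those at level $N'$.
Isomorphisms and exact sequences pass to summands. So do Lemma \ref{divisible} and, by Kaplansky's theorem,
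Proposition \ref{descent}. Hence the four theorems hold at level $N$.
\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[AIS]{AIS} F.~Andreatta, A.~Iovita and G.~Stevens, \emph{Overconvergent Eichler--Shimura isomorphisms},
J. Inst. Math. Jussieu \textbf{14} (2015).

\bibitem[Ax]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970).

\bibitem[BC]{BC} J.~Booher and B.~Cais, \emph{Iwasawa theory for $p$-torsion class group schemes in characteristic $p$},
arXiv:2107.12555.

\bibitem[Bo]{Bosch} S.~Bosch, \emph{Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider R\"aume},
Math. Ann. \textbf{229} (1977).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bu]{Buzzard} K.~Buzzard, \emph{Analytic continuation of overconvergent eigenforms},
J. Amer. Math. Soc. \textbf{16} (2003).

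\bibitem[C1]{C1} B.~Cais, \emph{The geometry of Hida families I: $\Lambda$-adic de Rham cohomology},
Math. Ann. \textbf{372} (2018); arXiv:1407.5707.

\bibitem[C2]{C2} B.~Cais, \emph{The geometry of Hida families II: $\Lambda$-adic $(\varphi,\Gamma)$-modules and
$\Lambda$-adic Hodge theory}, Compos. Math. \textbf{154} (2018); arXiv:1407.5709. Numbering refers to the July 2014 version.

\bibitem[C3]{C3} B.~Cais, \emph{Iwasawa Dieudonn\'e theory of function fields}, arXiv:2207.02283.

\bibitem[Ca]{Carayol} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert},
Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem[\v{C}K]{CK} K.~\v{C}esnavi\v{c}ius and T.~Koshikawa, \emph{The $A_{\inf}$-cohomology in the semistable case},
Compos. Math. \textbf{155} (2019).

\bibitem[He]{Heuer} B.~Heuer, \emph{Cusps and $q$-expansion principles for modular curves at infinite level},
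arXiv:2002.02488.

\bibitem[H1]{H1} H.~Hida, \emph{Galois representations into $\mathrm{GL}_2(\Z_p[\![X]\!])$ attached to ordinary cusp forms},
Invent. Math. \textbf{85} (1986).

\bibitem[H2]{H2} H.~Hida, \emph{$\Lambda$-adic Barsotti--Tate groups}, Pacific J. Math. \textbf{268} (2014).

\bibitem[Ho]{Howe} S.~Howe, \emph{The completed Kirillov model and local-global compatibility for functions on Igusa varieties},
arXiv:2506.24089.

\bibitem[KM]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. \textbf{108}, 1985.

\bibitem[Lub]{Lubin} J.~Lubin, \emph{Finite subgroups and isogenies of one-parameter formal Lie groups},
Ann. of Math. \textbf{85} (1967).

\bibitem[Lur]{Lurie} J.~Lurie, \emph{Full level structures on elliptic curves}, in
$p$-adic Hodge theory, singular varieties, and non-abelian aspects, Simons Symposia, Springer, 2023.

\bibitem[MW]{MW} B.~Mazur and A.~Wiles, \emph{On $p$-adic analytic families of Galois representations},
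Compos. Math. \textbf{59} (1986).

\bibitem[O1]{O1} M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms},
J. Reine Angew. Math. \textbf{463} (1995).

\bibitem[O2]{O2} M.~Ohta, \emph{Ordinary $p$-adic \'etale cohomology groups attached to towers of elliptic modular curves II},
Math. Ann. \textbf{318} (2000).

\bibitem[Pan]{Pan} L.~Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves},
Forum Math. Pi \textbf{10} (2022).

\bibitem[Pa\v{s}]{Pas} V.~Pa\v{s}k\=unas, \emph{On the restriction of representations of $\mathrm{GL}_2(F)$ to a Borel subgroup},
Compos. Math. \textbf{143} (2007).

\bibitem[S1]{S1} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012).

\bibitem[S2]{S2} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties},
Ann. of Math. \textbf{182} (2015).

\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry},
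Ann. of Math. Stud. \textbf{207}, 2020.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I},
Lecture Notes in Math. \textbf{288}, 1972.

\bibitem[T]{Tate} J.~Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields, Springer, 1967.

\bibitem[W]{Wake} P.~Wake, \emph{The $\Lambda$-adic Eichler--Shimura isomorphism and $p$-adic \'etale cohomology},
arXiv:1303.0406.

\end{thebibliography}

\end{document}
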